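\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Fte}{\operatorname{Fte}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lra}{\longrightarrow}
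\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Test exponents in dimension two and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a noetherian ring of characteristic $p$ and dimension at most two
which is finitely generated over a finite field, or local with finite residue
field. We prove that for every $n$ there is one Frobenius test exponent for all
ideals of $R$ with $n$ generators. No grading, no normality and no condition on
$p$ is needed. The statement is false over $\overline{\FF}_p$, and it is false in
dimension three. We also construct a normal local domain with no Frobenius test
exponent for its parameter ideals, and an ideal whose Frobenius powers have no
common Frobenius test exponent; the latter answers a question of Katzman and
Sharp. Finally, for two-dimensional domains of finite type over a finite field we
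obtain uniform test exponents for tight closure, and we show that tight closure
is plus closure.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a noetherian ring of prime characteristic $p$, and let $q=p^e$ denote a
power of $p$. The Frobenius closure of an ideal $I$ is
$$I^F=\{f\in R:\ f^q\in I^{[q]}\text{ for some }q\},$$
where $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$. We write
$\Fte(I)$ for the least $b$ such that $f^{p^b}\in I^{[p^b]}$ for all $f\in I^F$. A
common bound for $\Fte(I)$ on a class of ideals is called a Frobenius test
exponent for that class. Tight closure is postponed to Section \ref{tight}.

Katzman and Sharp \cite{KS} asked whether the class of all ideals has a Frobenius
test exponent, and, more modestly, whether the Frobenius powers $I^{[q]}$ of one
ideal have one. They answered the second question affirmatively for regular
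sequences. Brenner \cite[Theorem 2.4]{Br} answered the first question negatively,
and he proposed to consider the ideals with at most $n$ generators. His main
theorem \cite[Theorem 5.1]{Br} gives a Frobenius test exponent for the homogeneous
ideals with $n$ generators in a two-dimensional geometrically normal
standard-graded domain over a finite field, provided that $p\geq 4g(n-1)^3$, where
$g$ is the genus of the associated curve. For $g=1$ and primary ideals he allows
any field. We know of no later extension of this theorem.

Subsequent work has concentrated on the parameter ideals of a local ring. They
have a Frobenius test exponent if the ring is Cohen--Macaulay \cite{KS},
generalized Cohen--Macaulay \cite{HKSY}, weakly $F$-nilpotent \cite{Quy} or
generalized weakly $F$-nilpotent \cite{Mad}; see \cite{HQ} for a recent bound and
\cite{MM} for a survey. To our knowledge it has been open whether this holds in
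every local ring.

Our main result removes all hypotheses from Brenner's theorem except the dimension
and the finiteness of the residue fields. Suppose that $\dim R\leq 2$ and that $R$
is either local with finite residue field, or $F$-finite with finite residue
fields at its maximal ideals; the second case includes algebras of finite type
over a finite field. Then, for every $n$, \emph{the ideals of $R$ generated by $n$
elements have a Frobenius test exponent} (Theorems \ref{local} and \ref{main}).
The ring need not be graded, normal or reduced, and $p$ is arbitrary.

The proof does not use semistability. A normal surface singularity with finite
residue field has only finitely many reflexive modules of a given rank, so the
syzygy modules of our ideals form a finite list on which the Frobenius acts. This
settles the normal case. In the non-normal case the syzygies have to be glued
along a curve, and the gluing data do not form a finite list. We control them
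uniformly by a valuation argument (Proposition \ref{gluing}).

Neither of the two remaining hypotheses can be dropped, in any characteristic.
Using Raynaud's theta divisor we find a cone over a curve of genus two over
$\overline{\FF}_p$ in which $\Fte$ is unbounded on ideals generated by three
quadrics (Theorem \ref{infinitefield}). This leads to a three-dimensional
counterexample over a finite field (Corollary \ref{dimthree}).

The same curve gives negative answers to the two other questions above. In Theorem
\ref{parameter} we construct \emph{a five-dimensional normal local domain whose
parameter ideals have no Frobenius test exponent}. In Theorem \ref{powers} we
construct \emph{an ideal $I$ generated by four linear forms in a normal
standard-graded domain over a finite field such that $\Fte(I^{[q]})$ is
unbounded}.

Lastly, let $R$ be a domain as in the second case of the main result. We show in
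Theorem \ref{tighttheorem} that every nonzero element has a tight closure test
exponent which is uniform for ideals with $n$ generators, and that a single finite
extension of $R$ computes the tight closure of all these ideals. In particular
$I^*=I^+$ for every ideal. This extends \cite[Theorem 6.4]{Br} and, over finite
fields, the graded theorem of \cite{Br2}.

Our exponents come from finiteness arguments. We do not obtain useful numerical
values, and we do not determine their growth in $n$.

\section{Reflexive modules over a finite residue field}

For a reduced ring $R$ we put $R_e=R^{1/p^e}$ and $R_\infty=\bigcup_e R_e$. Thus
$f^{p^e}\in I^{[p^e]}$ means $f\in IR_e$. In a local ring, ``primary'' means
primary to the maximal ideal. We will use the theorem of Hartshorne--Speiser and
Lyubeznik \cite[Proposition 4.4]{Ly}: if $F$ is a $p$-linear endomorphism of an
artinian module over a local ring, then one power $F^h$ kills all elements which
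are killed by some power of $F$.

The next two statements belong to the circle of ideas around the Brauer--Thrall
theorems for Cohen--Macaulay modules \cite[Chapter 6]{Yo}, \cite{Po}, and we claim
no novelty for them. The recovery of a module from syzygies of its reduction is in
the spirit of \cite{Ta}. The ideal $\fa$ below was recently applied to Frobenius
pull-backs by Langer \cite[Lemma 1.8]{La}. We include proofs. Recall that over a
two-dimensional normal local domain a nonzero finitely generated module is
reflexive if and only if it has depth two.

\begin{lemma}\label{annihilator}
Let $(S,\fm)$ be a two-dimensional complete normal local domain of characteristic
$p$ with finite residue field $\FF$. Let $\fa$ be the ideal of all $x\in S$ such
that multiplication by $x$ on every reflexive module factors through a finite free
module. Then $\fa$ contains a system of parameters.
\end{lemma}

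\begin{proof}
Let $P$ be a prime of height one; we show that $\fa\not\subseteq P$. Choose
$u\in P$ generating $PS_P$. The field $\kappa(P)$ is imperfect and is generated by
$\FF$ and the image of $\fm$. Hence some $w\in\fm$ is not a $p$-th power in
$\kappa(P)$. Choose $w'\in\fm$ lying in exactly those minimal primes of $uS$ which
do not contain $w$, and put $v=w+w'^p$. Then $u,v$ is a system of parameters, so
$S$ is finite over $A=\FF[[u,v]]$. Since $v$ is not a $p$-th power in $\kappa(P)$,
this field is separable over $\FF((v))$. Therefore $S$ is unramified over $A$ at
$P$.

Let $\Delta$ be the kernel of the multiplication $\mu:S\otimes_AS\to S$. Since
$(\Delta/\Delta^2)_P=0$, Nakayama's lemma gives
$\varepsilon=\sum s_i\otimes t_i$ with $\varepsilon\Delta=0$ and
$\mu(\varepsilon)\notin P$. A reflexive module $M$ is free over $A$, so
$S\otimes_AM$ is free over $S$. The map $m\mapsto\sum s_i\otimes t_im$ is
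$S$-linear, and its composite with $S\otimes_AM\to M$ is multiplication by
$\mu(\varepsilon)$. So $\mu(\varepsilon)\in\fa$.
\end{proof}

\begin{proposition}\label{finite}
A two-dimensional excellent normal local domain $S$ of characteristic $p$ with
finite residue field has only finitely many reflexive modules of each rank $r$, up
to isomorphism.
\end{proposition}

\begin{proof}
Finitely generated modules with isomorphic completions are isomorphic, so we may
assume that $S$ is complete. Take parameters $x,y\in\fa$. If $M$ is reflexive and
$G\to M$ is a surjection from a finite free module, then $M$ is a direct summand
of $N=\ker(G\to M/xM)$. Indeed, multiplication by $x$ lifts to a map $M\to G$, and
this lift splits the surjection $N\to xM\cong M$.

If $M$ has rank $r$, then $M/(x,y)M$ has length
$\ell=r\cdot\operatorname{length}(S/(x,y))$, so we can always take $G=S^\ell$. The
module $N$ is reflexive by the depth lemma. Since $y$ is regular on $M/xM$, we have
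$$N/yN=\ker\bigl(G/yG\lra M/(x,y)M\bigr).$$
The set $G/(x,y)G$ is finite, so there are only finitely many possibilities for
$N/yN$. By the first paragraph, applied to $N$ and $y$, the module $N$ is a direct
summand of the minimal first syzygy of $N/yN$. So $M$ is a direct summand of one
of finitely many modules, and the Krull--Schmidt theorem finishes the proof.
\end{proof}

Let $S$ be a finite product of normal domains and let $M$ be a reflexive
$S$-module. We denote by $M_e$ the reflexive hull of the $S_e$-module
$M\otimes_SS_e$, and we put $M_\infty=\bigcup_eM_e$. We write $F^eM$ for $M_e$,
considered as an $S$-module by means of the isomorphism $s\mapsto s^{1/p^e}$.
Suppose that $S$ is local of positive dimension and that $(f_1,\dots,f_n)$ is
primary. Then $M=\Syz_S(f_1,\dots,f_n)\subseteq S^n$ is reflexive of rank $n-1$,
and
$$M_e=\Syz_{S_e}(f_1,\dots,f_n),\qquad
F^eM\cong\Syz_S(f_1^{p^e},\dots,f_n^{p^e}).$$
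This is clear on the punctured spectrum and follows by reflexivity in dimension at
least two; in dimension one the Frobenius is flat.

We call $M$ \emph{periodic} if $F^sM\cong M$ for some $s\geq1$. Such an
isomorphism is a $p^s$-linear bijection $\Phi:M_s\to M$. It extends to a
$p^s$-linear bijection $\Phi$ of $M_\infty$ with $\Phi(M_{e+s})=M_e$. In the
situation of Proposition \ref{finite} the operator $F$ acts on a finite set. Hence
there is a number $j$ such that $F^jM$ is periodic for all $M$ of rank $r$.

\begin{corollary}\label{normal}
Let $(S,\fm)$ be a complete normal local domain of characteristic $p$ and
dimension one or two, with finite residue field. Then the primary ideals with $n$
generators have a Frobenius test exponent.
\end{corollary}

\begin{proof}
In dimension one all ideals are Frobenius closed. In dimension two let $U$ be the
punctured spectrum and $M=\Syz_S(f_1,\dots,f_n)$. The exact sequence
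$0\to\widetilde M\to\O_U^n\to\O_U\to0$ on $U$ gives an injection
$$\delta:S/(f_1,\dots,f_n)\lra H^1(U,\widetilde M)=H^2_\fm(M).$$
The Frobenius $H^2_\fm(M)\to H^2_\fm(FM)$ takes $\delta(f)$ to the class of $f^p$
modulo $(f_1^p,\dots,f_n^p)$. Choose representatives for the finitely many
reflexive modules of rank $n-1$, and identify each $FM$ with its representative.
We obtain a $p$-linear endomorphism of the artinian module
$\bigoplus_MH^2_\fm(M)$. Its Hartshorne--Speiser--Lyubeznik exponent is a
Frobenius test exponent.
\end{proof}

\section{Frobenius test exponents for local rings}

Until Theorem \ref{local} we work in the following situation. The ring $R$ is
reduced, complete and local of dimension one or two, with finite coefficient field
$\FF$ and normalization $S$. We are given a radical ideal $\fb$ of $S$ which is
contained in $R$, such that $B=S/\fb$ has pure dimension one. Put $A=R/\fb$. Then
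$R_e$ is the preimage of $A_e$ under $S_e\to B_e$.

Let $K\subseteq L$ be the total quotient rings of $A\subseteq B$. The factors
$K^{(i)}$ of $K$ are Laurent series fields over finite fields. Let $\Omega^{(i)}$
be an algebraic closure of $K^{(i)}$, with its valuation $v$. A \emph{branch} is
an $R$-algebra homomorphism $\gamma:S\to\Omega^{(i)}$ for some $i$. There are
finitely many branches, and their kernels are the minimal primes of $\fb$. A
branch extends uniquely to $S_\infty$ and to $L_\infty$. It takes values of
valuation $\geq0$ on $S_\infty$, and of valuation $>0$ on the Jacobson radical
$\fn$ of $S_\infty$.

Fix a periodic reflexive $S$-module $M$ together with a map $\Phi$ as above. Since
$M$ is free at the minimal primes of $\fb$, the map $\Phi$ induces $p^s$-linear
bijections of $M\otimes_SL_\infty$ and of the vector spaces
$M(\gamma)=M\otimes_{S,\gamma}\Omega^{(i)}$. As $\Omega^{(i)}$ is algebraically
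closed, $M(\gamma)$ has a basis of $\Phi$-fixed vectors, and the set of all fixed
vectors is the $\FF_{p^s}$-span of this basis. We call $w\in M(\gamma)$
\emph{small} if its coordinates in this basis have positive valuation.
Equivalently, $\Phi^j(w)\to0$ for $j\to\infty$.

\begin{lemma}\label{small}
\begin{enumerate}
\item The elements of $\fn M_\infty$ are small at every branch, and
$M_\infty=M_e+\fn M_\infty$ for some $e$.
\item For every $e$ there exists $e'$ such that each element of $M\otimes_SL_e$
which is small at every branch is the image of an element of $M_{e'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $m\in M_\infty$, then $\Phi^j(m)\in M$ for large $j$, and the image of $M$
in $M(\gamma)$ is bounded. So the coordinates of $m$ have valuation $\geq0$, which
gives the first assertion. Next, $\Phi$ preserves $\fn M_\infty$. Therefore the
images of the modules $M_{js}=\Phi^{-j}(M)$ in $M_\infty/\fn M_\infty$ all have
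the same finite cardinality. They form an increasing exhaustive chain, so one of
them is everything.

(ii) The elements in question form a bounded $B_e$-submodule of $M\otimes_SL_e$,
and such a submodule is finitely generated. Hence it is enough to lift each
element $w$ to $M_\infty$. For large $j$ we have $\Phi^j(w)\in M\otimes_SL$, and
these elements tend to zero. The image of $M$ is open in $M\otimes_SL$, because
$B$ is open in $L$. So some $\Phi^j(w)$ comes from $M$, and then $w$ comes from
$M_{js}$.
\end{proof}

The point of the following proposition is that its bound depends on the abstract
module $M$, but not on the embedding of $M$ into $S^n$.

\begin{proposition}\label{gluing}
The primary ideals $(f_1,\dots,f_n)$ of $R$ with $\Syz_S(f_1,\dots,f_n)\cong M$
have a Frobenius test exponent.
\end{proposition}

\begin{proof}
We call a number \emph{bounded} if it has a bound depending only on $R$, $M$ and
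$\Phi$. Identify $M$ with the syzygy module. Then $M_e$, $M\otimes_SL_e$ and
$M(\gamma)$ are the syzygy modules of the $f_j$ over $S_e$, $L_e$ and
$\Omega^{(i)}$.

Let $f\in R$ and $f=\sum r_jf_j$ with $r=(r_j)\in R_\infty^n$. Corollary
\ref{normal}, applied to the factors of $S$, gives $f=\sum a_jf_j$ with
$a\in S_{e_0}^n$ and $e_0$ bounded. We have $a-r\in M_\infty$. By Lemma
\ref{small}(i) we may enlarge $e_0$ by a bounded amount and change $a$ by an
element of $M_{e_0}$ so that $a-r$ is small at every branch. We then subtract a
vector $\alpha\in\FF^n$ from both $a$ and $r$, and $\sum\alpha_jf_j$ from $f$, to
arrange that the $r_j$ lie in the maximal ideal of $R_\infty$.

\smallskip
\emph{Claim.} For each $i$ there are a bounded $e_1$ and a vector
$r^{(i)}\in(K^{(i)}_{e_1})^n$, with entries of positive valuation, such that
$\gamma(a)-r^{(i)}$ is a small vector of $M(\gamma)$ for every branch
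$\gamma:S\to\Omega^{(i)}$.
\smallskip

The image $\bar r$ of $r$ in $(K^{(i)}_\infty)^n$ has these properties except for
the bound. Choose a finite normal extension $K'$ of $K^{(i)}$ such that, for all
these branches, $\gamma(S_{e_0})\subseteq K'$ and all fixed vectors of $M(\gamma)$
lie in $M\otimes_{S,\gamma}K'$. This choice does not involve the $f_j$. Let $\O'$
be the valuation ring of $K'$, let $\pi$ be a uniformizer, and let
$\Lambda_\gamma\subset K'^n$ be the $\O'$-span of the fixed vectors of $M(\gamma)$.

The elements $\pi^\nu$ with $\nu\in\ZZ[1/p]\cap[0,1)$ form a basis of $K'_\infty$
over $K'$. Let $\rho:K'_\infty\to K'$ be the coefficient of $\pi^0$. It is
$K'$-linear, it is the identity on $K'$, and it maps elements of positive
valuation into $\pi\O'$. Put $r'=\rho(\bar r)$. Write $\gamma(a)-\bar r$ in a
basis of fixed vectors; the coefficients lie in $K'_\infty$. Applying $\rho$ we get
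$$r'\in\pi\O'^n\qquad\text{and}\qquad\gamma(a)-r'\in\pi\Lambda_\gamma
\quad\text{for all }\gamma.$$
The group $G=\Aut(K'/K^{(i)})$ permutes the branches, and
$g(\Lambda_{g^{-1}\gamma})=\Lambda_\gamma$. Hence
$\gamma(a)-g(r')\in\pi\Lambda_\gamma$ for all $g\in G$ and all $\gamma$.

Choose $\theta_0\in K'$ with $\sum_{g}g(\theta_0)=1$. Put
$\theta=\theta_0^{1/p^d}$, with $d$ so large that $v(\theta)>-v(\pi)$. Again these
choices do not involve the $f_j$, and $\sum_gg(\theta)=1$. We set
$$r^{(i)}=\sum_{g\in G}g(\theta)\,g(r').$$
Its entries have positive valuation. They lie in $(K'_d)^G$, which is a fixed
finite purely inseparable extension of $K^{(i)}$. Finally,
$\gamma(a)-r^{(i)}=\sum_gg(\theta)(\gamma(a)-g(r'))$ is small. This proves the
claim.

The $r^{(i)}$ together form a vector $r''\in K_{e_1}^n$. Some fixed Frobenius
power of the Jacobson radical of the normalization of $A$ lies in $A$. Therefore
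$r''\in A_{e_2}^n$ with $e_2\geq e_0$ bounded. Let $\bar a$ be the image of $a$ in
$B_{e_2}^n$. By the claim, $\bar a-r''$ is an element of $M\otimes_SL_{e_2}$ which
is small at every branch. By Lemma \ref{small}(ii) it is the image of a syzygy
$\sigma\in M_b$, where $b\geq e_2$ is bounded. The vector $a-\sigma\in S_b^n$ has
image $r''\in A_b^n$, so it lies in $R_b^n$. Thus
$f=\sum(a_j-\sigma_j)f_j\in(f_1,\dots,f_n)R_b$.
\end{proof}

\begin{theorem}\label{local}
Let $(R,\fm)$ be a noetherian local ring of characteristic $p$ and dimension at
most two, with finite residue field. Then for every $n$ the ideals generated by
$n$ elements have a Frobenius test exponent.
\end{theorem}

\begin{proof}
By faithful flatness we may assume that $R$ is complete. A Frobenius power of the
nilradical is zero, so we may assume that $R$ is reduced, and then that it is not
a field. Choose $x,y$ with $\sqrt{(x,y)}=\fm$. For a proper ideal $I$, Krull's
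intersection theorem gives $I^{[q]}=\bigcap_t(I+(x^t,y^t))^{[q]}$. After replacing
$n$ by $n+2$ it is therefore enough to treat primary ideals.

The normalization $S$ is a product of complete normal local domains of dimension
one or two. In each two-dimensional factor take the radical of the ideal generated
by a nonzero nonunit of the conductor. In each one-dimensional factor take the
zero ideal. The product $\fb$ of these ideals is radical, and $S/\fb$ has pure
dimension one. Moreover $\fb^{[p^c]}\subseteq R$ for some $c$, so that
$R\subseteq R+\fb\subseteq R_c$. If $b$ is a Frobenius test exponent for $R+\fb$,
then $b+c$ is one for $R$. Hence we may assume that $\fb\subseteq R$.

By Proposition \ref{finite} there are finitely many reflexive $S$-modules of
constant rank $n-1$. So there is a $j$ such that, for every primary ideal
$I=(f_1,\dots,f_n)$, the module $\Syz_S(f_1^{p^j},\dots,f_n^{p^j})$ is one of
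finitely many periodic modules. Proposition \ref{gluing} bounds $\Fte(I^{[p^j]})$
independently of $I$, and $\Fte(I)\leq j+\Fte(I^{[p^j]})$.
\end{proof}

\section{Frobenius test exponents for two-dimensional rings}

A non-normal surface may be singular at infinitely many closed points. We show
that outside a finite set one exponent works for all ideals. For a related
openness statement see \cite{MM}. Recall that $F$-finite noetherian rings are
excellent.

\begin{lemma}\label{retraction}
Let $R$ be a reduced $F$-finite local ring of dimension at most one. Then for some
$b$ there is an $R$-linear map $\psi:R_{b+1}\to R_b$ with $\psi(1)=1$.
\end{lemma}

\begin{proof}
We may assume that $\dim R=1$. Let $K$ be the residue field, $S$ the
normalization, $\fn$ its Jacobson radical and $L=S/\fn=\prod L^{(j)}$. Choose $c$
so that each compositum $L^{(j)}K_c$ is separable over $K_c$. Choose $d$ with
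$\fn^{[p^d]}\subseteq R$, and put $b=c+d$ and $e=b+1$.

Take a $K_c$-linear retraction $K_e\to K_c$. By separability it extends to an
$L^{(j)}$-linear map
$$L^{(j)}K_e=L^{(j)}K_c\otimes_{K_c}K_e\lra L^{(j)}K_c,$$
and then to an $L^{(j)}$-linear map $L^{(j)}_e\to L^{(j)}_c$. We get an $L$-linear
map $\lambda:L_e\to L_c$ with $\lambda(1)=1$ and $\lambda(K_e)\subseteq K_c$.
Since $S$ is regular and $F$-finite, $S_e=S\oplus Q$ with $Q$ projective. Hence
the composite $S_e\to L_e\to L_c$ lifts to an $S$-linear map $\psi:S_e\to S_c$
with $\psi(1)=1$. It maps $R_e$ into the preimage of $K_c$, which is
$R_c+\fn^{1/p^c}\subseteq R_b$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be an $F$-finite noetherian ring of dimension at most two whose residue
fields at maximal ideals are finite; for example, let $R$ be of finite type over a
finite field and of dimension at most two. Then for every $n$ the ideals generated
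by $n$ elements have a Frobenius test exponent.
\end{theorem}

\begin{proof}
We may assume that $R$ is reduced. Let $V_b$ be the set of primes at which $1$
lies in the image of the map $\Hom_R(R_{b+1},R_b)\to R_b$, $\psi\mapsto\psi(1)$.
This set is open. Taking $p$-th roots of $\psi$ shows that
$V_b\subseteq V_{b+1}$, so the chain stabilizes at some $V_b$. By Lemma
\ref{retraction} its complement is a closed set of primes of height two. It is
therefore a finite set of maximal ideals.

Localize at a prime of $V_b$. Composing the roots of $\psi$ gives, for each
$e\geq b$, an $R$-linear map $R_e\to R_b$ with $1\mapsto1$. Hence
$IR_e\cap R\subseteq IR_b$ for all ideals $I$ of this localization. At the
finitely many other primes we apply Theorem \ref{local}. The condition
$f^q\in I^{[q]}$ is local, so the largest of these exponents works for $R$.
\end{proof}

\section{Unboundedness over a curve of genus two}\label{curve}

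In this section and the next, $p$ is any prime and $k=\overline{\FF}_p$. We fix a
smooth projective curve $C$ of genus two over $k$ whose Jacobian $J$ is simple and
ordinary. Such a curve exists. There are simple ordinary abelian surfaces over $k$
\cite{HZ}; each is isogenous to a principally polarized one \cite[\S23]{Mu}; and a
simple principally polarized abelian surface is a Jacobian \cite{We}.

Let $F$ be the absolute Frobenius and $\shB=F_*\O_C/\O_C$. We recall the theorem
of Raynaud \cite[Th\'eor\`eme 4.1.1 and Proposition 1.8.1]{Ra}: the set
$$\Theta=\{L\in J:\ H^0(C,\shB\otimes L)\neq0\}$$
is the support of an effective divisor algebraically equivalent to $p-1$ times the
classical theta divisor. In particular it is a nonempty finite union of curves.
Suppose that $L\in J$ and $L^p\not\cong\O_C$. Then $H^1(C,L)$ and $H^1(C,L^p)$
have dimension one, and the sequence $0\to L\to F_*L^p\to\shB\otimes L\to0$ shows
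that $F:H^1(C,L)\to H^1(C,L^p)$ is zero exactly when $L\in\Theta$.

\begin{proposition}\label{late}
For every $e\geq0$ there exist $L\in J(k)$ with $L^{p^{e+1}}\not\cong\O_C$ and
$c\in H^1(C,L)$ such that $F^e(c)\neq0$ and $F^{e+1}(c)=0$.
\end{proposition}

\begin{proof}
We first show that no irreducible curve $Z\subset J$ satisfies $[p^j]Z=Z$ with
$j\geq1$. For an ample divisor $H$ the pull-back $[p^j]^*H$ is numerically
$p^{2j}H$. By the projection formula $[p^j]:Z\to Z$ would have degree $p^{2j}$.
Since $J$ is ordinary, $[p^j]$ is the $j$-th relative Frobenius followed by an
\'etale isogeny. So we would get a separable map $Z^{(p^j)}\to Z$ of degree
$p^j>1$ between curves of the same geometric genus. By the Hurwitz formula this
genus is at most one, which is impossible in a simple abelian surface.

Consequently the relation ``$[p^j]Z'=Z$ for some $j\geq1$'' is a strict partial
order on the finite set of components of $\Theta$. Choose a component $Z$ which is
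not of the form $[p^j]Z'$ for any component $Z'$ and any $j\geq1$. Let $Z_e$ be an
irreducible curve with $[p^e]Z_e=Z$. Then $[p^i]Z_e\not\subseteq\Theta$ for $i<e$.
Hence all but finitely many $L\in Z_e$ satisfy
$$L^{p^i}\notin\Theta\ \ (0\leq i<e),\qquad L^{p^e}\in\Theta,\qquad
L^{p^{e+1}}\not\cong\O_C.$$
For such an $L$ any nonzero $c$ will do.
\end{proof}

Let $\O_C(1)$ have degree five, and put $Y=\bigoplus_mH^0(C,\O_C(m))$. Since
$5\geq2g+1$, this is a two-dimensional normal standard-graded domain. We pass from
bundles to ideals as in \cite[Section 2]{Br}.

\begin{theorem}\label{infinitefield}
For every $e$ there are quadrics $f_1,f_2,f_3\in Y$, with $f_1,f_2$ a system of
parameters, and a cubic $f\in Y$ such that for $I=(f_1,f_2,f_3)$ we have
$$f^{p^e}\notin I^{[p^e]}\qquad\text{and}\qquad f^{p^{e+1}}\in I^{[p^{e+1}]}.$$
In particular the homogeneous $Y_+$-primary ideals with three generators have no
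Frobenius test exponent.
\end{theorem}

\begin{proof}
Take $L$ and $c$ from Proposition \ref{late} and put $\shE=L\oplus L^{-1}$. The
bundle $\shE(1)$ is globally generated and has rank two, so it is generated by
three sections \cite[Lemma 2.3]{Br}. The kernel of $\O_C^3\to\shE(1)$ is
$\O_C(-2)$, by comparing determinants. Dualizing and twisting gives
$$0\lra\shE\lra\O_C(1)^3\xrightarrow{\ f_1,f_2,f_3\ }\O_C(3)\lra0$$
with quadrics $f_j$ which have no common zero. After a general linear change,
$f_1$ and $f_2$ have no common zero. Since $H^1(C,\O_C(1))=0$, the class
$(c,0)\in H^1(C,\shE)$ is the boundary of a cubic $f$. Pulling the sequence back
by $F^i$ shows that $f^{p^i}\in I^{[p^i]}$ if and only if $F^i(c)=0$.
\end{proof}

We next collect the fields of definition of these ideals in one affine line.
Fibers over growing finite fields play a similar role in \cite{BM}.

\begin{corollary}\label{dimthree}
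Write $Y=Y'\otimes_\FF k$ with $Y'$ a graded algebra over a finite field $\FF$. In
the three-dimensional normal domain $Y'[t]$ the ideals with four generators have
no Frobenius test exponent.
\end{corollary}

\begin{proof}
For given $e$, the elements of Theorem \ref{infinitefield} are defined over a
finite field $\FF'=\FF[t]/(g)$. Lift them to $\tilde f_j,\tilde f\in Y'[t]$ and put
$\tilde I=(\tilde f_1,\tilde f_2,\tilde f_3,g)$. The $g$-adic completion of
$\FF[t]$ is $\FF'[[g]]$, and $Y'[t]\to Y'\otimes_\FF\FF'[[g]]$ is an isomorphism
modulo every power of $g$. In the second ring $\tilde I$ becomes
$(f_1,f_2,f_3,g)$, and $\tilde f\equiv f\bmod g$. So $\tilde f^q\in\tilde I^{[q]}$
if and only if $f^q\in I^{[q]}$. Hence $\Fte(\tilde I)>e$.
\end{proof}

\section{Unboundedness for parameter ideals and for Frobenius powers}

The ideals of Theorem \ref{infinitefield} have one generator too many to be
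parameter ideals. We compensate for this by multiplying with a ring which is not
Cohen--Macaulay.

Let $E$ be an ordinary plane cubic over $k$, and let $W$ be the homogeneous
coordinate ring of the Segre embedding of $E\times\PP^1$. This is a
three-dimensional normal standard-graded domain. By the K\"unneth formula
$$H^2_{W_+}(W)=\bigoplus_{m\in\ZZ}H^1(E\times\PP^1,\O(m,m))=H^1(E,\O_E).$$
This is a one-dimensional vector space $k\eta$ on which the Frobenius is
bijective.

\begin{theorem}\label{parameter}
Let $R=Y\otimes_kW$, a five-dimensional normal standard-graded domain. Then $\Fte$
is unbounded on the ideals generated by a system of parameters of quadrics. In
particular the parameter ideals of the local ring $R_{R_+}$, and those of its
completion, have no Frobenius test exponent.
\end{theorem}

\begin{proof}
Let $w_1,w_2,w_3$ be a system of parameters of quadrics in $W$, and put
$W(q)=W/(w_1^q,w_2^q)$. As $W$ is normal, $w_1,w_2$ is a regular sequence. Hence
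$H=H^2_{(w_1,w_2)}(W)$ is the only nonzero local cohomology module of $W$ with
support in $(w_1,w_2)$, and $H^0_{W_+}(H)=H^2_{W_+}(W)=k\eta$. Moreover
$h\mapsto[h/w_1^qw_2^q]$ identifies $W(q)$ with the annihilator of $(w_1^q,w_2^q)$
in $H$. Since $W_+\eta=0$, we can write $\eta=[u/w_1w_2]$. The Frobenius images
$[u^q/w_1^qw_2^q]$ of $\eta$ are nonzero, so we have exact sequences
\begin{equation}\label{socle}
0\lra k\,u^q\lra W(q)\lra\overline W(q)\lra0,\qquad k\,u^q=H^0_{W_+}(W(q)).
\end{equation}
The element $w_3$ kills $u^q$ in $W(q)$ and is regular on $\overline W(q)$.

Let $I=(f_1,f_2,f_3)$ and $f$ be as in Theorem \ref{infinitefield}. The ideal
$$Q=(f_1,\ f_2,\ f_3+w_3,\ w_1,\ w_2)\subset R$$
is $R_+$-primary, so it is a parameter ideal. With $Y(q)=Y/(f_1^q,f_2^q)$ we have
$$R/Q^{[q]}=\bigl(Y(q)\otimes_kW(q)\bigr)/(f_3^q+w_3^q).$$
Tensor \eqref{socle} with $Y(q)$ and multiply by $f_3^q+w_3^q$. On the left term
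this is multiplication by $f_3^q$. On the right term it is injective, because
$w_3$ is regular and $f_3$ is nilpotent there. By the snake lemma,
$$Y/I^{[q]}\lra R/Q^{[q]},\qquad h\longmapsto hu^q,$$
is injective. Thus $(fu)^q\in Q^{[q]}$ if and only if $f^q\in I^{[q]}$, and
$\Fte(Q)>e$. Since $Q$ is $R_+$-primary, this is not affected by localization or
completion at $R_+$.
\end{proof}

We turn to the Frobenius powers of one ideal. Here we let $L$ vary in a family,
and we pick out its members by means of torsion classes. That a local cohomology
module can have torsion at infinitely many points of a parameter space is known
from work of Katzman and of Singh and Swanson; see \cite{SS}.

Let $A$ be the abelian surface dual to $J$. Let $\shP$ be the Poincar\'e bundle on
$A\times J$, and let $\shL$ be a universal line bundle on $C\times J$. Finitely
many complements of ample divisors cover $J$. One of them, say $T=J\setminus D$,
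contains line bundles as in Proposition \ref{late} for infinitely many $e$. Put
$X=C\times A$ and $\Lambda=\Gamma(T,\O_T)$, and let
$$V=\Spec_{X\times T}\Sym(\shL\oplus\shP).$$

\begin{lemma}\label{hsl}
For infinitely many $e$ there is a class $\xi\in H^3(V,\O_V)$ with
$F^e(\xi)\neq0$ and $F^{e+1}(\xi)=0$.
\end{lemma}

\begin{proof}
The fibers $C$ and $A$ have dimensions one and two, so the K\"unneth formula in
top degree gives
$$H^3(V,\O_V)=\bigoplus_{l,m\geq0}
H^1(C\times T,\shL^l)\otimes_\Lambda H^2(A\times T,\shP^m).$$
The Frobenius acts on both factors and multiplies $l$ and $m$ by $p$. Both factors
are finitely generated over $\Lambda$ and commute with base change. Let $L\in T$
and $c$ be as in Proposition \ref{late}. Let $\fm\subset\Lambda$ be the maximal
ideal of the point $L$, and put $q=p^{e+1}$.

Choose $m\geq1$ with $L^m\cong\O_C$; this is possible since $k=\overline\FF_p$.
The fiber of $H^2(A\times T,\shP^m)$ at a point of $T$ is nonzero exactly when
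that point is $m$-torsion. So this module has finite length and contains an
element $\zeta\neq0$ with $\fm\zeta=0$. The ordinary abelian variety $A\times J$
is Frobenius split \cite{MS}, and so is its open subset $A\times T$. Hence all
$F^i(\zeta)$ are nonzero. Also $\fm^{[p^i]}F^i(\zeta)=0$.

Lift $c$ to $\tilde c\in H^1(C\times T,\shL)$ and put $\xi=\tilde c\otimes\zeta$.
As $L^{p^e}$ is nontrivial, the module $H^1(C\times T,\shL^{p^e})$ is free of rank
one at $\fm$. It is generated there by $F^e(\tilde c)$, because $F^e(c)\neq0$.
Therefore $F^e(\xi)\neq0$.

On $C\times\Spec(\Lambda/\fm^{[q]})$ the map $F^{e+1}$ is the composite of the
projection to $C$, the map $F^{e+1}$ of $C$, and the inclusion of the closed fiber.
Since $F^{e+1}(c)=0$, the class $F^{e+1}(\tilde c)$ restricts to zero on this
scheme. By base change it lies in $\fm^{[q]}H^1(C\times T,\shL^q)$. But
$\fm^{[q]}$ kills $F^{e+1}(\zeta)$, so $F^{e+1}(\xi)=0$.
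\end{proof}

\begin{theorem}\label{powers}
In every characteristic $p$ there are a normal standard-graded domain $R$ over a
finite field and an ideal $I$ generated by four linear forms such that
$\sup_q\Fte(I^{[q]})=\infty$. The same holds after localizing at $R_+$.
\end{theorem}

\begin{proof}
We first work over $k$. Let $P=\PP(\O\oplus\shL\oplus\shP)$ over $X\times J$. It
is smooth and projective, and $V$ is the complement of the hyperplane at infinity
$H_\infty$ and of the preimage of $D$. Choose linearly equivalent ample divisors
$D_1,\dots,D_4$ on the threefold $X$ with empty intersection. For large $m$ the
four linearly equivalent divisors $H_\infty+m(D+D_i)$ on $P$ are ample. Pass to a
common multiple whose section ring $R$ is standard-graded. The four divisors are
then cut out by linear forms $y_1,\dots,y_4$, and $V=\bigcup D_+(y_i)$. For
$I=(y_1,\dots,y_4)$ the \v Cech complex identifies $H^3(V,\O_V)$ with the degree
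zero part of $H^4_I(R)$, compatibly with the Frobenius.

Take $\xi$ from Lemma \ref{hsl} and put $q=p^{e+1}$ and $y=y_1y_2y_3y_4$. Write
$\xi=[h/y^t]$. The equation $F^{e+1}(\xi)=0$ means that
$$h^qy^N\in(y_1^{tq+N},\dots,y_4^{tq+N})\qquad\text{for all }N\gg0.$$
Let $q'$ be a large power of $p$ and put $h'=hy^{q'-t}$. Taking $N=(q'-t)q$ gives
$h'^q\in I^{[q'q]}$. On the other hand $h'^{p^e}\notin I^{[q'p^e]}$, since
$\xi=[h'/y^{q'}]$ and $F^e(\xi)\neq0$. Hence $\Fte(I^{[q']})>e$, and $e$ can be
arbitrarily large.

The ring $R$ and the $y_i$ descend to a normal standard-graded domain $R'$ over a
finite field $\FF$. We have $R^{1/q}=R'^{1/q}\otimes_\FF k$ for all $q$, so this
descent does not change $\Fte$ of any ideal defined over $\FF$. Finally, Frobenius
closures of homogeneous ideals are homogeneous, and homogeneous ideals are
contracted from the localization at the irrelevant ideal. So this localization
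does not change their $\Fte$ either.
\end{proof}

\section{Tight closure test exponents}\label{tight}

Let $R$ be a noetherian domain of characteristic $p$. An element $f$ lies in the
tight closure $I^*$ if there is a $z\neq0$ with $zf^q\in I^{[q]}$ for all large
$q$. It lies in the plus closure $I^+$ if $f\in IT$ for some module-finite
extension domain $T$. One always has $I^+\subseteq I^*$. Following \cite{HH2}, a
number $b$ is a test exponent for $z$ and $I$ if $zf^q\in I^{[q]}$ for a single
$q\geq p^b$ implies $f\in I^*$. Brenner \cite[Theorem 6.4]{Br} proved a variant in
which $z$ runs through the whole test ideal, assuming that $R$ is Gorenstein in
addition to his other hypotheses. We treat any single element $z$.

We use three known results. First, regular $F$-finite rings are strongly
$F$-regular, and in an $F$-finite domain every $z\neq0$ with $R[1/z]$ regular has
a power which is a test element \cite[Theorems 3.1 and 3.4]{HH1}. Secondly, for an
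excellent local domain $(R,\fm)$ of dimension $d$, every element of the tight
closure $0^*$ of zero in $H^d_\fm(R)$ is killed in a module-finite extension
domain; this is the theorem of Smith \cite{Sm}. Thirdly, a vector bundle $\shE$ on
a scheme of characteristic $p$ with $F^{s*}\shE\cong\shE$ is trivialized by a
finite \'etale cover, namely the scheme of its bases fixed by the isomorphism.
This goes back to Lange and Stuhler \cite{LS}, and it was applied to graded tight
closure in \cite{Br2}.

\begin{theorem}\label{tighttheorem}
Let $R$ be an $F$-finite noetherian domain of dimension at most two whose residue
fields at maximal ideals are finite, and fix $n$.
\begin{enumerate}
\item There is a module-finite extension domain $T$ such that $I^*=IT\cap R$ for
all ideals $I$ with $n$ generators. In particular $I^*=I^+$ for every ideal of $R$.
\item For every $z\neq0$ there is a number $b$ which is a test exponent for $z$
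and all ideals with $n$ generators.
\end{enumerate}
\end{theorem}

\begin{proof}
Both statements follow if we find $T$ with this property:
\begin{itemize}
\item[$(*)$] for every $z\neq0$ there is a $b$ such that, for all $I$ with $n$
generators, $zf^q\in I^{[q]}$ for one $q\geq p^b$ implies $f\in IT$.
\end{itemize}
We may assume that $R$ is normal. We will take $T$ to be the integral closure of
$R$ in a finite field extension. Enlarging the field preserves $(*)$.

On the regular locus, consider the open sets where the map $R\to R_e$,
$1\mapsto z^{1/p^e}$, splits. They increase with $e$ and cover the regular locus,
so one of them is the whole regular locus. For $e$ beyond this index,
$z^{1/p^e}f\in IR_e$ implies $f\in I$ at all regular primes. There are only
finitely many singular primes. Hence we may assume that $R$ is local of dimension
two. Krull's intersection theorem in the semilocal ring $T$ reduces $(*)$ to
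primary ideals, as in Theorem \ref{local}, after replacing $n$ by $n+2$.

By Proposition \ref{finite} there are finitely many reflexive modules of rank
$n-1$, and each has a periodic Frobenius pull-back. By the third result above they
all become trivial bundles on the preimage of the punctured spectrum in one normal
module-finite extension domain $T'$. Let $(S,\fn)$ be one of the finitely many
localizations of $T'$ at a maximal ideal; it has dimension two. Put
$H=H^2_\fn(S)$. For each primary ideal $I=(f_1,\dots,f_n)$ of $R$ we have, on the
punctured spectrum of $S$, an exact sequence
\begin{equation}\label{free}
0\lra\O^{n-1}\lra\O^n\xrightarrow{\ f_1,\dots,f_n\ }\O\lra0 .
\end{equation}
Let $(c_1,\dots,c_{n-1})\in H^{n-1}$ be the boundary of $f$. The Frobenius
pull-back of \eqref{free} shows that $zf^{p^e}\in I^{[p^e]}$ implies
$zF^e(c_j)=0$ for all $j$.

The next step is the argument for artinian modules familiar from \cite{Sh}. Let
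$H(e)$ be the submodule of those $c\in H$ for which $zF^e(c)$ is killed by a power
of $F$. The identity $F(zF^e(c))=z^{p-1}\cdot zF^{e+1}(c)$ shows that
$H(e+1)\subseteq H(e)$. As $H$ is artinian, the chain is constant from some index
$b$ on. Let $h$ be the Hartshorne--Speiser--Lyubeznik exponent of $H$. For
$c\in H(b)$ we get $z^{p^h}F^{e+h}(c)=0$ for all $e\geq b$, so $c\in0^*$. Thus
$zf^q\in I^{[q]}$ with $q\geq p^b$ forces all $c_j$ into $0^*$.

The ring $S$ is regular away from $\fn$, so test elements show that $0^*$ is
killed by a power of $\fn$. It is artinian, and so it has finite length. By
Smith's theorem one normal module-finite extension domain $S'$ of $S$ kills all of
$0^*$, and $S'$ does not depend on $z$, $I$ or $f$. The pull-back of \eqref{free}
to $S'$ then gives $f\in IS'$. Let $T$ be the integral closure of $T'$ in a field
containing the finitely many rings $S'$. Then $f\in IT$ holds locally at every
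maximal ideal of $T'$, which proves $(*)$.
\end{proof}

\begin{remark}
Some hypothesis on the residue fields is needed here as well. Brenner and Monsky
\cite{BM} have a two-dimensional graded example over a transcendental extension of
$\FF_2$ in which tight closure and plus closure differ.
\end{remark}

\end{document}
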